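\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\qd}{\operatorname{qd}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Sharp asymptotics for the maximum quartet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest quartet distance between two binary phylogenetic
trees on $n$ leaves is
\[
 \frac23\binom n4+\binom n3-\left(\frac56+o(1)\right)n^2\log_2n.
\]
The upper bound holds with error $O(n^2)$, and shows that the trees of Chor,
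Erd\H{o}s, and Komornik are optimal to that accuracy when $n$ is a power of two.
It rests on an inequality for $2\times2$ tables that compares discrepancy with
entropy. The lower bound for general $n$ comes from deleting leaves from a pair
of product trees according to a double-base expansion.
\end{abstract}

\section{Introduction}

Estabrook, McMorris, and Meacham proposed comparing two phylogenetic trees by
counting the four-leaf sets that they resolve differently \cite{EMM}. Bandelt
and Dress conjectured that on $n$ leaves this count is at most
$(\frac23+o(1))\binom n4$ \cite{BD86}. After the partial results of Alon, Snir,
and Yuster \cite{ASY} and of Alon, Naves, and Sudakov \cite{ANS}, Pachter proved
the conjecture, with the bound $\frac23\binom n4+\frac{13}9n^3$ for $n\ge8$
\cite{Pachter}. Gr\"unewald and Huang gave a second proof by writing a quartet
covariance as a sum of squares \cite{GH}. Its nonnegativity amounts to the bound
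\begin{equation}\label{eq:GH}
 \frac23\binom n4+\binom n3+\frac16\binom n2
 =\frac{n^4}{36}-\frac{n^2}9+\frac n{12}.
\end{equation}
In the other direction, Chor, Erd\H{o}s, and Komornik \cite{CEK} showed that for
$n=2^k$ the prefix and suffix trees on $\{0,1\}^k$ are at distance
\begin{equation}\label{eq:CEK}
 \frac{n^4}{36}-\frac56kn^2+\frac{20}9n^2-\frac34kn-\frac94n.
\end{equation}
As Gr\"unewald and Huang observe, a gap of order $n^2\log n$ remains for these
values of $n$. We determine the term of that order, with its constant, for all
$n$.

\begin{definition}[quartet distance]
A \emph{binary phylogenetic tree} on $X$ is an unrooted tree with leaf set $X$
and all other degrees equal to three. It resolves each four-element subset of
$X$ as $wx\mid yz$, where the paths $wx$ and $yz$ are disjoint. We write
$\qd(T_1,T_2)$ for the number of such subsets resolved differently by $T_1$ and
$T_2$, and $M_n$ for its largest value when $|X|=n\ge4$.
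\end{definition}

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
 M_n=\frac23\binom n4+\binom n3-\left(\frac56+o(1)\right)n^2\log_2n.
\]
Moreover, $M_n\le\frac{n^4}{36}-\frac56n^2\log_2n+O(n^2)$ for all $n$, with
equality up to $O(n^2)$ when $n$ is a power of two.
\end{theorem}

The logarithmic term is a tree analogue of Roth's theorem on irregularities of
distribution \cite{Roth}: two trees on the same leaves cannot be exactly
independent, and every scale contributes to the defect.

The proof has three ingredients. The first expresses the gap between the
distance and \eqref{eq:GH} as a weighted sum of squared discrepancies. It is a
tree version of the identity $\tau^*=12D+24R$ for the Bergsma--Dassios sign
covariance \cite{BD14}, which is due to Yanagimoto and to Drton, Han, and Shi
\cite{Yanagimoto,DHS}, was used for caterpillars in \cite{Pachter}, and was
extended to tied data in \cite{BD26}. The existence of a sum of squares for
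trees is the result of \cite{GH}; we derive the form that we need. The second
ingredient, and the main one, is a potential in the style of a Bellman function.
It bounds the contribution of each pair of vertices from below by terms that
telescope to an entropy. The third is a modification of the trees of \cite{CEK}
that reaches every $n$, using the greedy double-base expansion of Dimitrov,
Jullien, and Miller \cite{DJM}.

We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$, and
$f\asymp g$ if $f\lesssim g\lesssim f$.

\section{Quartet covariance and discrepancy}

\begin{definition}[quartet covariance]
Put
\begin{equation}\label{eq:tau}
 \tau=\tau(T_1,T_2)
 =24\left[\frac23\binom n4+\binom n3+\frac16\binom n2-\qd(T_1,T_2)\right].
\end{equation}
\end{definition}

This is $\frac23n^4$ times the covariance of \cite{GH}. Our aim is to show that
its minimum is $(20+o(1))n^2\log_2n$.

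Attach an infinite complete binary tree to every leaf of $T_1$ and of $T_2$. A
\emph{point} is a triple $(\ell,\omega_1,\omega_2)$, where $\ell\in X$ and
$\omega_i$ is an infinite binary string; it specifies the end $(\ell,\omega_i)$
of the extended tree $T_i$. Let $\mu$ be the uniform product measure on points,
and identify subsets of $X$ with the sets of points above them. In each tree,
two random points $x,y$ are joined by a path $xy$. The subtrees hanging off this
path partition almost all points, and we call the parts the \emph{sides} of $xy$.

\begin{lemma}[sum of squares]\label{lem:sos}
Let $\rho(A,A')=\mu(A\cap A')-\mu(A)\mu(A')$. Let $\Sigma(x,y,z)$ be the sum of
$\rho(A,A')^2$ over the sides $A$ of $xy$ in $T_1$ and $A'$ of $xz$ in $T_2$.
For independent random points $x,y,z$,
\[
 \tau/n^4=3\,\E\Sigma(x,y,y)+6\,\E\Sigma(x,y,z).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the probability that the extended trees agree on four independent
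points. Among ordered quadruples of leaves, $36\binom n3+6\binom n2$ have
multiplicities $(2,1,1)$ or $(2,2)$, and these force agreement. A leaf of
multiplicity three or four gives agreement with probability $1/3$. Hence
$\tau/n^4=\pi-\frac13$.

Let $\chi_i(pq\mid xy)$ indicate that $T_i$ displays $pq\mid xy$, that is, that
$p,q$ lie in the same side of $xy$. Expanding the squares gives
\[
 \Sigma(x,y,z)=\E_{p,q,p',q'}\,\chi_1(pq\mid xy)
 \bigl[\chi_2(pq\mid xz)-2\chi_2(pq'\mid xz)+\chi_2(p'q'\mid xz)\bigr].
\]
Put $\alpha_i(x,y)=\E_{p,q}\chi_i(pq\mid xy)$, and note that
$\E_y\alpha_i(x,y)=\frac13$ by symmetry. With
$U=\E[\chi_1(pq\mid xy)\chi_2(pq'\mid xy)]$ and $U'=\E[\alpha_1\alpha_2]$, we get
$\E\Sigma(x,y,y)=\pi/3-2U+U'$.

In $\E\Sigma(x,y,z)$ the first term is $U$ after renaming the points, and the
third is $\frac19$. For the second, the probability of $pq\mid xy$ in $T_i$ given
$p,x$ is $(1-\alpha_i(p,x))/2$. Thus
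\[
 \E\Sigma(x,y,z)=U-\tfrac12\left(\tfrac13+U'\right)+\tfrac19.
\]
In the stated combination $U$ and $U'$ cancel, leaving $\pi-\frac13$.
\end{proof}

\begin{definition}[clusters and discrepancy]
Root each tree by subdividing an edge. A \emph{cluster} is the set of leaves of
$X$ below a vertex. For a cluster $A\ne X$ of $T_1$, we always write $B$ for its
sibling and $V=A\cup B$ for its parent, and $a,b,m$ for the measures of $A,B,V$.
Primed letters refer to $T_2$, and $m^*=\max(m,m')$. Set
\[
 N(A,A')=|A\cap A'|,\qquad \lambda(A,A')=naa',\qquad d=N-\lambda,
\]
and define the \emph{weight} $w(A,A')=3N(B,B')+6\lambda(B,B')$. Sums over $A,A'$
exclude the cluster $X$.
\end{definition}

\begin{lemma}[weights]\label{lem:weights}
There are numbers $W(A,A')\ge0$ with $\tau/4n\ge\sum Wd^2$ such that
\begin{align}
 W(A,A')&\ge(1-4m^*)w(A,A')-3b'N(B,A')-3bN(A,B'),\label{eq:W1}\\
 W(A,A')&\ge\lambda(B,B')/16
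 \qquad\text{if $m^*\le\tfrac23$ and $a+a'\le\tfrac56$}.\label{eq:W2}
\end{align}
Conversely, for an absolute constant $C_0$,
\begin{equation}\label{eq:W3}
 \frac\tau{4n}\le\sum W^+d^2+O(n),\qquad
 W^+=w+C_0(m+m')\bigl(N(V,V')+\lambda(V,V')\bigr).
\end{equation}
Inequality \eqref{eq:W3} remains valid if the trees have additional leaves of
measure zero, which are ignored in $\tau$, $N$, and $n$.
\end{lemma}

\begin{proof}
The sides of $xy$ are of three kinds. The first is a cluster $A$ such that one
of $x,y$ lies in $B$ and the other in $\bar V=X\setminus V$. The second is the
complement of a cluster containing both $x$ and $y$. The third is cut off by an
edge of an attached infinite tree.

Write intersections by juxtaposition. The pairs of sides of the first kind
contribute $\sum Wd^2$ to $\tau/4n$, where
\begin{align*}
 \frac{2W}{3n}={}&\mu(BB')\mu(\bar V\bar V')+\mu(B\bar V')\mu(\bar VB')
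 +\mu(BB')(1-m)(1-m')\\
 &+\mu(\bar V\bar V')bb'+\mu(B\bar V')(1-m)b'+\mu(\bar VB')(1-m')b.
\end{align*}
In particular $W\le w$. Both $\mu(\bar V\bar V')$ and $(1-m)(1-m')$ are at least
$1-2m^*$. Substituting $\mu(B\bar V')=b-\mu(BV')$ and
$\mu(\bar VB')=b'-\mu(VB')$ gives
\[
 W\ge(1-2m^*)w-3b'N(B,V')-3bN(V,B'),
\]
and \eqref{eq:W1} follows since $3(b+b')N(B,B')\le2m^*w$. For \eqref{eq:W2}, the
last four terms of $2W/3n$ sum to at least
$(1-a-a')\min(b,1-m)\min(b',1-m')\ge bb'/24$.

If a side is of the third kind, then it or its complement lies above the leaf
of $x$ or of $y$. The pairs involving such a side have $\sum|\rho|=O(1/n)$, so
they contribute $O(n^2)$ to $\tau$. Complementation only changes the sign of
$\rho$. If the side in $T_1$ is the complement of $A$, and the side in $T_2$ is
$A'$ or its complement, then both ends of the first path lie in $V$ and one end
of the second lies in $V'$. This has probability
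$\lesssim m(\mu(VV')+mm')$. Together with the symmetric case, this proves
\eqref{eq:W3}. Leaves of measure zero affect none of these arguments.
\end{proof}

\section{The four-cell inequality}

\begin{definition}[tables and cost]
A \emph{table} is a pair of matrices
\[
 \begin{pmatrix}P&R\\S&Q\end{pmatrix},\qquad
 \begin{pmatrix}p&r\\s&q\end{pmatrix},\qquad pq=rs,
\]
of nonnegative integers and nonnegative reals, respectively. Its rows are
$(P,R;p,r)$ and $(S,Q;s,q)$, and its columns are $(P,S;p,s)$ and $(R,Q;r,q)$. Its
\emph{cost} is $\Phi=\phi(P,Q;p,q)+\phi(R,S;r,s)$, where
\[
 \phi(P,Q;p,q)=(3Q+6q)(P-p)^2+(3P+6p)(Q-q)^2.
\]
\end{definition}

For clusters $V,V'$ that are not singletons, the values of $N$ and $\lambda$ on
their children form a table. Its cost $\Phi(V,V')$ is the sum of $wd^2$ over the
four pairs of children.

\begin{definition}[the potential]
Let $\xi(x)=x\log_2x$, with $\xi(0)=0$, and let $H_P=\sum_{j\le P}1/j$. Put
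\[
 E(P,Q)=\xi(P+Q)-\xi(P)-\xi(Q),\quad
 \kappa_P=3H_P-\tfrac{15}4,\quad
 u(P,Q)=\min\Bigl\{\frac32,\frac{3Q}{P+Q}\Bigr\}.
\]
Define $\Theta(P,Q;p,q)=\Theta(Q,P;q,p)$ by
\begin{align*}
 \Theta(0,0;p,q)&=pq(p+q),\\
 \Theta(1,0;p,q)&=pq(p+q)+3q(1-p)+\tfrac32q^2,\\
 \Theta(P,0;p,q)&=\tfrac32q^2-\kappa_Pq&&(P\ge2),\\
 \Theta(P,Q;p,q)&=\tfrac52E(P,Q)+u(P,Q)(p-P)+u(Q,P)(q-Q)&&(P,Q\ge1).
\end{align*}
For a table with rows $r_1,r_2$ and columns $c_1,c_2$, let
\[
 \partial\Theta=\Theta(r_1+r_2)-\Theta(r_1)-\Theta(r_2)
 +\Theta(c_1+c_2)-\Theta(c_1)-\Theta(c_2).
\]
\end{definition}

Since $p^2-3p+3\ge\frac34$, we have
\begin{equation}\label{eq:mono}
 \Theta(P,0;p,q)\ge\tfrac32q^2-\kappa_Pq\qquad\text{for all }P\ge1.
\end{equation}

\begin{proposition}[four-cell inequality]\label{prop:cell}
Every table satisfies $\Phi\ge\partial\Theta$.
\end{proposition}

We handle the constraint $pq=rs$ by adding $18\eta(pq-rs)$ to $\Phi$.

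\begin{lemma}[completing the squares]\label{lem:squares}
Let $\eta\ge0$, and put $x=P-\eta-p$, $y=Q-\eta-q$, $f=r-R-\eta$, and
$g=s-S-\eta$. With $\mathcal A=(3Q+6q)x^2+(3P+6p)y^2-6\eta xy$,
\begin{align}
 \phi(P,Q;p,q)+18\eta pq&=18\eta PQ-9(P+Q)\eta^2+6\eta^3+\mathcal A,
 \label{eq:diag}\\
 \phi(R,S;r,s)-18\eta rs&\ge-18\eta RS-9(R+S)\eta^2-6\eta^3+3Sf^2+3Rg^2.
 \label{eq:anti}
\end{align}
If $\eta<\min(P,Q)$ and $\alpha,\alpha'\ge0$, then
\begin{equation}\label{eq:loss}
 \mathcal A+\alpha(P-p)+\alpha'(Q-q)\ge\eta(\alpha+\alpha')
 -\max\Bigl\{\frac{\alpha^2}{12Q},\ \frac{\alpha'^2}{12P},\
 \frac{\alpha^2}{36(Q-\eta)}+\frac{\alpha'^2}{36(P-\eta)}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:diag} is a direct expansion. Applied with $-\eta$, it reduces
\eqref{eq:anti} to $sf^2+rg^2+\eta fg\ge0$. We may assume $f>0>g$. If
$g\le-\eta$, then $rg^2\ge\eta f|g|$. Otherwise $r_0=\eta+f\le r$ and
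$s_0=\eta+g\le s$ are positive, and the expression is at least
$r_0^2s_0+r_0s_0^2+\eta^3-3\eta r_0s_0\ge0$.

For \eqref{eq:loss} we must bound $\mathcal A+\alpha x+\alpha'y$ from below. If
$x,y\ge0$, then $\mathcal A\ge0$. If $x<0\le y$, then $\mathcal A\ge3Qx^2$, and
symmetrically for $y<0\le x$. If $x,y<0$, then $p>P-\eta$ and $q>Q-\eta$, so
$\mathcal A\ge9(Q-\eta)x^2+9(P-\eta)y^2$. Now minimize in each case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
Both sides are invariant under transposition and under exchanging the rows or
the columns, so there are seven cases. Let $N=P+Q+R+S$ and
\[
 I=E(P+R,S+Q)-E(P,S)-E(R,Q).
\]
This is $N$ times the mutual information of the integer matrix, in bits, and is
also invariant. We use $5\log_2e<7.22$ throughout.

\medskip\noindent\emph{Case 1: $N\le1$, or $P=Q=1$ and $R=S=0$.}
Let $\Theta_0$ be the function affine in $(P,Q)$ that agrees with $\Theta$ when
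$P+Q\le1$. For entries in $\{0,1\}$, expansion using $pq=rs$ gives
\[
 \Phi-\partial\Theta_0=6PQ(1-p-q)+6RS(1-r-s).
\]
This gives equality when $N\le1$. For the remaining table, write
$\Lambda=p+q+r+s$. Let the row sums of the real matrix be
$\Lambda(1\pm\delta_1)/2$ and its column sums $\Lambda(1\pm\delta_2)/2$. Then
$6(p+q)=3\Lambda(1+\delta_1\delta_2)\le3\Lambda+\frac32\Lambda(\delta_1^2+\delta_2^2)$.
At $(1,1;\Lambda(1+\delta)/2,\Lambda(1-\delta)/2)$ we have
$\Theta=2+\frac32\Lambda$ and
$\Theta_0=\frac14\Lambda^3(1-\delta^2)+3\Lambda-\frac34\Lambda^2+\frac94\Lambda^2\delta^2$.
Therefore
\[
 \Phi-\partial\Theta\ge\sum_{i=1}^2\Bigl[
 \tfrac14(1-\delta_i^2)(\Lambda-2)^2(\Lambda+1)
 +\delta_i^2\bigl(1-\tfrac32\Lambda+\tfrac32\Lambda^2\bigr)\Bigr]\ge0.
\]

\medskip\noindent\emph{Case 2: $P\ge2$ and $Q=R=S=0$.}
Since $\kappa_P>0$,
\[
 \partial\Theta\le3q^2+q(3r+3s-r^2-s^2),\qquad
 \Phi\ge3q^2+6q\bigl[(P-p)^2+p(r+s)\bigr].
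\]
If $p\ge\frac12$, then $6p(r+s)\ge3(r+s)$. Otherwise
$6(P-p)^2\ge\frac92\ge3r+3s-r^2-s^2$.

\medskip\noindent\emph{Case 3: $P,R\ge1$ and $Q=S=0$.}
We have $\kappa_{P+R}-\kappa_P\ge u(P,R)$, so \eqref{eq:mono} gives
\[
 \partial\Theta\le3sq+[u(P,R)-\kappa_{P+R}+\kappa_P]s
 +[u(R,P)-\kappa_{P+R}+\kappa_R]q\le3sq.
\]
On the other hand, $\Phi\ge3Pq^2+3Rs^2$.

\medskip\noindent\emph{Case 4: $P,Q,R,S\ge1$.}
Assume $PQ\ge RS$ and take $\eta=(PQ-RS)/N$. Then $\eta\le\frac12\sqrt{PQ}$, so
$\mathcal A\ge\frac32(x^2+y^2)$, and Lemma~\ref{lem:squares} gives
\[
 \Phi\ge9N\eta^2+\tfrac32(x^2+y^2+f^2+g^2).
\]
The difference $\partial\Theta-5I$ is a linear form in $p-P$, $q-Q$, $r-R$, and
$s-S$. The coefficient of $p-P$ is
\[
 [u(P+R,S+Q)-u(P,S)]+[u(P+S,R+Q)-u(P,R)].
\]
Now $u(P,S)$ is a nondecreasing $3$-Lipschitz function of $S/(P+S)$, and
$\frac{S+Q}N-\frac S{P+S}=\frac\eta{P+S}$. Each bracket therefore lies in
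$[0,3\eta/2]$. In the same way the coefficient of $q-Q$ lies in $[0,3\eta]$, and
the other two lie in $[-3\eta,0]$. Hence
\[
 \partial\Theta\le5I+3\eta(|x|+|y|+|f|+|g|),\qquad
 \Phi-\partial\Theta\ge(9N-6)\eta^2-5I.
\]
If $N=4$, then $\eta=I=0$. If $N\ge5$, the product of the two row sums is at
least $2(N-2)\ge6N/5$, and likewise for the columns. Relative entropy in nats is
at most $\chi^2$-divergence, so
\[
 5I\le\frac{7.22\,N^3\eta^2}{(P+R)(S+Q)(P+S)(R+Q)}\le5.02\,N\eta^2\le(9N-6)\eta^2.
\]

\medskip
In the remaining cases $S=0$ and $P,Q\ge1$. Put $\Pi=PQ$, $\eta=\Pi/N$, and
$\beta=3+\kappa_P+\kappa_Q$. We record three facts. First,
\begin{equation}\label{eq:I}
 I\ln2=\int_0^P\!\!\int_0^Q\frac{dy\,dx}{R+x+y}.
\end{equation}
Second, $H_P+H_Q\le H_\Pi+1$ gives $0<\beta\le3H_\Pi-\frac32$, and so
\begin{equation}\label{eq:beta}
 \beta\le\tfrac32\Pi,\qquad\beta^2\le6\Pi.
\end{equation}
For the last inequality, check $\Pi\le5$; from there on, $\sqrt{6\Pi}$ has larger
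increments than $3H_\Pi$. Third, suppose $0\le\alpha\le6Q/N$ and
$0\le\alpha'\le6P/N$. Since $Q-\eta=Q(Q+R)/N$ and $\eta(Q+R)\ge\frac12$, we have
$\alpha\le\eta\min\{12Q,36(Q-\eta)\}$, and symmetrically for $\alpha'$. The right
side of \eqref{eq:loss} is then nonnegative, so
\begin{equation}\label{eq:main-diag}
 \phi(P,Q;p,q)+18\eta pq+\alpha(P-p)+\alpha'(Q-q)\ge9\eta\Pi+9R\eta^2+6\eta^3.
\end{equation}

\medskip\noindent\emph{Case 5: $R=S=0$ and $\Pi\ge2$.}
Put $\alpha=2u(P,Q)$, $\alpha'=2u(Q,P)$, and
$\beta_0=u(P,Q)+u(Q,P)+\kappa_P+\kappa_Q$, so that $0\le\beta_0\le\beta$. By
\eqref{eq:mono},
\[
 \partial\Theta+\alpha(P-p)+\alpha'(Q-q)\le5I+\beta_0(r+s)-3(r^2+s^2)
 \le5I+\beta_0^2/6.
\]
Hence \eqref{eq:anti}, \eqref{eq:beta}, and \eqref{eq:main-diag} give
$\Phi-\partial\Theta\ge9\Pi^2/N-5I-\Pi$. If $\Pi\ge3$, then $9\Pi/N\ge6.75$. By
\eqref{eq:I}, $I/\Pi$ decreases in $P$ and in $Q$, so it is at most
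$\max\{E(3,1)/3,E(2,2)/4\}<1.09$. This suffices.

For $(P,Q)=(2,1)$ we have $\alpha=2$, $\alpha'=3$, and $\beta_0=\frac52$. Apply
Lemma~\ref{lem:squares} with $\eta=\frac34$ instead. It gives
\[
 \Phi-\partial\Theta+5I\ge\tfrac{189}{16}+\tfrac{15}4-\tfrac{29}{45}-\tfrac{25}{24}
 >13.87,
\]
whereas $5I=15\log_23-10<13.78$.

\medskip
In the last two cases $R\ge1$. Here
\begin{equation}\label{eq:three}
 \partial\Theta\le5I-\alpha(P-p)-\alpha'(Q-q)-\gamma(r-R)+3s
 -\Theta(P,0;p,s)-\Theta(Q,0;q,s),
\end{equation}
where
\begin{align*}
 \alpha&=u(P+R,Q)+u(P,R+Q)-u(P,R),\\
 \gamma&=u(R,Q)-u(P+R,Q)+u(R,P)-u(R+Q,P),
\end{align*}
and $\alpha'$ is $\alpha$ with $P,Q$ exchanged. The Lipschitz estimate of Case~4
gives
\[
 0\le\alpha\le\frac{6Q}N,\qquad0\le\alpha'\le\frac{6P}N,\qquad
 0\le\gamma\le3\eta\Bigl(\frac1{R+Q}+\frac1{R+P}\Bigr).
\]
Set $\psi=6s^2-18\eta s+\gamma$ and
\[
 \Psi=\phi(R,0;r,s)-18\eta rs+\gamma(r-R)=3Rs^2+6s(r-R)^2+r\psi-\gamma R.
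\]
Dropping two terms if $\psi\ge0$, and minimizing over $r$ if $\psi<0$, we obtain
\begin{equation}\label{eq:Psi}
 \Psi\ge
 \begin{cases}
  3Rs^2-\gamma R,&\psi\ge0,\\
  9Rs^2-18\eta Rs-\psi^2/(24s),&\psi<0.
 \end{cases}
\end{equation}

\medskip\noindent\emph{Case 6: $S=0$, $R\ge1$, and $\Pi\ge2$.}
Since $\frac N{R+Q}+\frac N{R+P}\le2+\frac{P+Q}2\le2\Pi$, we have
$\gamma\le6\eta^2$. If $\psi<0$, then $0<s<3\eta$ and
$\psi^2/(24s)\le\frac32s(3\eta-s)^2\le6\eta^3$. Thus both lines of
\eqref{eq:Psi} give $\Psi+9R\eta^2+6\eta^3\ge3R(s-\eta)^2$. By \eqref{eq:mono},
\eqref{eq:main-diag}, and \eqref{eq:three},
\begin{align*}
 \Phi-\partial\Theta&\ge9\eta\Pi-5I+3R(s-\eta)^2+3s^2-\beta s\\
 &\ge\eta\Bigl[9\Pi-\frac{5I}\eta-\frac{R\beta}{R+1}
 -\frac{\beta^2N}{12(R+1)\Pi}\Bigr].
\end{align*}
By \eqref{eq:beta} and $N\le R+1+\Pi$, the last two terms subtracted total at
most $\frac32\Pi+\frac12\le1.75\,\Pi$. Convexity of the integrand in
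\eqref{eq:I} and the logarithmic mean inequality give
\[
 I\ln2\le\frac{\Pi\ln(N/R)}{N-R}\le\frac\Pi{\sqrt{NR}}.
\]
Hence $5I/\eta\le7.22\sqrt{N/R}\le7.22\sqrt{\Pi+2}\le7.22\,\Pi$, and the bracket
is positive.

\medskip\noindent\emph{Case 7: $S=0$, $R\ge1$, and $P=Q=1$.}
Now $\eta=1/(R+2)\le\frac13$, $\alpha=\alpha'=3\eta$, and
$\gamma=6\eta^2/(1-\eta)$. The expansion
$I\ln2=\sum_{j\ge2}\frac{2^j-2}{j(j-1)}\eta^{j-1}$ shows that $I/\eta$ is convex
on $[0,\frac13]$. Comparison at the endpoints gives
\begin{equation}\label{eq:chord}
 5I\le7.22\,\eta+12.32\,\eta^2.
\end{equation}
Use $\Theta(1,0;p,s)\ge s(2-p)+\frac32s^2$ in \eqref{eq:three}, and likewise with
$q$ in place of $p$. Then apply \eqref{eq:diag} and \eqref{eq:loss} with both
coefficients equal to $3\eta+s$. The maximum in \eqref{eq:loss} is
$(3\eta+s)^2/12$, and we obtain
\[
 G:=\Phi-\partial\Theta+5I\ge18\eta-\tfrac{51}4\eta^2+6\eta^3
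 +\tfrac{35}{12}s^2-(1-\tfrac32\eta)s+\Psi.
\]

Suppose $\psi\ge0$. Minimizing over $s$ gives
\[
 G\ge18\eta-\tfrac{51}4\eta^2+6\eta^3-\gamma R-\frac{(1-3\eta/2)^2}{12R+35/3}.
\]
For $R=1$ this exceeds $3.79$, while $5I<3.78$. For $R\ge2$ the last fraction is
at most $\eta/8$, and $\gamma R\le6\eta-6\eta^2-6\eta^3$. So
$G\ge\frac{95}8\eta-\frac{27}4\eta^2+12\eta^3$, which exceeds \eqref{eq:chord}
for $\eta\le\frac14$.

Suppose $\psi<0$. Since $\gamma\ge6\eta^2$, we have
$|\psi|\le6\min\{\eta s,\frac54\eta^2\}$, so $\psi^2/(24s)\le2\eta^3$. Minimizing
over $s$ gives
\[
 G\ge8\eta+\tfrac{29}3\eta^2+4\eta^3-\frac{(22\eta/3-1)^2}{36R+35/3}.
\]
The numerator is at most $(13/9)^2$ and the denominator is at least
$143/(9\eta)$, so the fraction is at most $0.14\,\eta$. By \eqref{eq:chord},
$G-5I\ge\eta(0.64-2.66\,\eta+4\eta^2)>0$.
\end{proof}

\section{The upper bound}

\begin{proposition}\label{prop:upper}
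Every pair of binary phylogenetic trees on the same $n$ leaves satisfies
$\tau\ge20n^2\log_2n-O(n^2)$.
\end{proposition}

The weights $W$ are close to $w$ only for small clusters. We therefore apply
Proposition~\ref{prop:cell} below a random threshold, and pay for the boundary
terms with the weight left unused.

\begin{definition}[threshold and unused weight]
Root each tree on an edge with at most $2n/3$ leaves on either side. Put
$\sigma_0=1/400$ and $t(m)=\min\{1,(m/\sigma_0)^\theta\}$, where
$\theta\in(0,\frac14]$ is a constant to be chosen. Let $\sigma\in(0,\sigma_0]$ be
random, with $\Prob(\sigma<m)=t(m)$. Call $(A,A')$ \emph{admissible} if
$V,V'\ne X$ and $a+a'\le\frac56$. Define
\[
 F(\sigma)=\sum_{m^*\le\sigma}wd^2,\qquad
 Y=\sum_{(A,A')\text{ admissible}}t(m^*)\lambda(B,B')d(A,A')^2,\qquad
 Z=8+\frac{32Y}n.
\]
\end{definition}

\begin{lemma}\label{lem:reserve}
We have $\tau/4n\ge\E F(\sigma)+Y/64$.
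\end{lemma}

\begin{proof}
Write $t=t(m^*)$. For admissible pairs with $m^*\ge\sigma_0$, use \eqref{eq:W2}.
For $m^*<\sigma_0$, average \eqref{eq:W1} and \eqref{eq:W2} with coefficients
$1-t/2$ and $t/2$. Since $m^*\le\sigma_0t$, we have $(1-t/2)(1-4m^*)\ge1-t$. Thus
\[
 \frac\tau{4n}\ge\E F(\sigma)+\frac Y{32}
 -3\sum_{m^*<\sigma_0}\bigl[b'N(B,A')+bN(A,B')\bigr]d(A,A')^2.
\]
Fix $A'$ with $m'<\sigma_0$. The identity $3xy(x+y)=(x+y)^3-x^3-y^3$ telescopes
over $T_1$ to give
\[
 3\sum_Ad(B,A')d(A,A')^2=-\sum_{\ell\in X}d(\{\ell\},A')^3
 =-na'(1-a')(1-2a')\le0.
\]
The terms with $V=X$ cancel each other. So, after extending the sum to all $A$
with $V\ne X$, we may replace $N(B,A')$ by $\lambda(B,A')$. All these pairs are
admissible, and $b'\lambda(B,A')=a'\lambda(B,B')\le\sigma_0t\lambda(B,B')$. The
other term is symmetric, so the total subtracted is at most $6\sigma_0Y\le Y/64$.
\end{proof}

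\begin{lemma}\label{lem:shape}
In either tree, $\sum_V|V|\max\{m^\theta,|V|^{-\theta}\}\le nZ$, where $V$ runs
over the clusters that are not singletons.
\end{lemma}

\begin{proof}
Consider $T_1$. At most eight clusters have both children larger than $n/8$, and
they contribute at most $8n$. For any other $V$, let $A$ be the smaller child
and $k=|A|\le n/8$. Consider the clusters $A'$ with $a'\le1/(4k)$ and
$m'>1/(8k)$. Each gives an admissible pair with
$t(m^*)\ge\max\{m^\theta,|V|^{-\theta}\}$. Also $\lambda(A,A')\le\frac14$, so
$d(A,A')^2\ge N(A,A')/2$. For each leaf of $A$, the values $b'$ of those $A'$
that contain it sum to at least $1/(8k)$. Hence $\sum_{A'}b'd(A,A')^2\ge1/16$.
Since $\lambda(B,B')\ge|V|b'/2$, these pairs contribute at least
$|V|\max\{m^\theta,|V|^{-\theta}\}/32$ to $Y$.
\end{proof}

\begin{lemma}[telescoping]\label{lem:forest}
Let
\[
 \Gamma_1(\sigma)=\sum_{m\le\sigma,\ a'\le\sigma<m'}\lambda(B,A')d(A,A')^2,
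\]
and define $\Gamma_2$ by exchanging the trees. For an absolute constant $C_1$,
independent of $\theta$,
\[
 F(\sigma)\ge5n\log_2n-C_1\bigl(\Gamma_1(\sigma)+\Gamma_2(\sigma)\bigr)
 -C_1n\log^2(Z/\sigma).
\]
\end{lemma}

\begin{proof}
The claim is trivial for $\sigma<1/n$. Otherwise the maximal clusters of $T_i$
with measure at most $\sigma$ form a partition $\mathcal R_i$ of $X$. By
Lemma~\ref{lem:shape}, at most $Z/\sigma^2$ clusters of $T_i$ have larger
measure, so $|\mathcal R_i|\le K:=2Z/\sigma^2$.

For a cluster $V$ of $T_1$ with children $A,B$, let
\[
 \Theta(V,A')=\Theta\bigl(N(A,A'),N(B,A');\lambda(A,A'),\lambda(B,A')\bigr),
\]
and define $E(V,A')$ likewise. Sum Proposition~\ref{prop:cell} over all $V,V'$
of measure at most $\sigma$. The column terms telescope to
\begin{equation}\label{eq:telescope}
 \sum_{V:\,m\le\sigma}\Bigl[\sum_{A'\in\mathcal R_2}\Theta(V,A')
 -\sum_{\ell\in X}\Theta(V,\{\ell\})\Bigr],
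\end{equation}
and the row terms give the symmetric expression. The sum over $\ell$ is at most
$10nab$, and $\sum_Vab\le\frac12$. A second telescoping and Jensen's inequality
give
\[
 \sum_{V:\,m\le\sigma}\ \sum_{A'\in\mathcal R_2}E(V,A')
 =\sum_{A\in\mathcal R_1}\sum_{A'\in\mathcal R_2}\xi(N(A,A'))\ge n\log_2(n/K^2).
\]

It remains to bound $e(V)=\sum_{A'\in\mathcal R_2}[\frac52E(V,A')-\Theta(V,A')]$.
By \eqref{eq:mono} and $\kappa_P\le3\ln P$, the function $\frac52E-\Theta$ at
$(P,Q;p,q)$ is at most
\[
 \begin{cases}
  0,&P=Q=0,\\
  \min\{3q\ln P,\ \frac32\ln^2P\},&P\ge1,\ Q=0,\\
  \min\{6P,\ 6Q,\ \frac32(P-p)_++\frac32(Q-q)_+\},&P,Q\ge1.
 \end{cases}
\]
Let $L=(KZ)^4$. These bounds give $e(V)\lesssim|A|\log|V|$, where $A$ is the
smaller child. Each leaf lies in the smaller child of at most $\log_2L$ clusters
of size at most $L$. Therefore $\sum_{|V|\le L}e(V)\lesssim n\log^2L$.

For larger $V$, the terms $\frac32\ln^2P$ total $O(K|V|^{1/2})$. For either child
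$A$ we have $\sum_{A'\in\mathcal R_2}d(A,A')=0$, so the positive parts of
$d(A,A')$ have the same sum as the negative parts. Moreover,
\[
 d(A,A')_-^3\le\lambda(A,A')d(A,A')^2\le|V|\,\lambda(B,A')d(A,A')^2,
\]
so $d(A,A')_-\le\lambda(B,A')d(A,A')^2+|V|^{1/2}$. Using Lemma~\ref{lem:shape}
and $\theta\le\frac14$, we conclude that
\[
 \sum_{|V|>L,\ m\le\sigma}e(V)\lesssim\Gamma_1+KL^{-1/4}\sum_V|V|^{3/4}
 \le\Gamma_1+n.
\]
Thus \eqref{eq:telescope} is at least
$\frac52n\log_2n-O(\Gamma_1+n\log^2(Z/\sigma))$. Add the symmetric bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Every pair occurring in $\Gamma_1(\sigma)$ is admissible, and
\[
 \Prob(a'\le\sigma<m')=t(m')-t(a')\le\theta\,t(m')\ln(m'/a')
 \le\theta\,t(m^*)\,b'/a'.
\]
Hence $\E\Gamma_1\le\theta Y$, and likewise $\E\Gamma_2\le\theta Y$. Fix
$\theta=\min\{\frac14,1/(256C_1)\}$. Then $\E\log^2(1/\sigma)$ is a constant, and
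Lemmas~\ref{lem:reserve} and~\ref{lem:forest} give
\[
 \frac\tau{4n}\ge5n\log_2n+\frac Y{128}-O(n\log^2Z).
\]
Since $Y=n(Z-8)/32$, the last two terms together are at least $-O(n)$.
\end{proof}

\section{Product trees and leaf deletion}

\begin{definition}[product trees]
Let $q_1,\dots,q_k\in\{2,3\}$, with $k_3$ of them equal to $3$. Put
$X_0=\prod_i\{1,\dots,q_i\}$, $P_i=q_1\cdots q_i$, $P_0=1$, and $n_0=P_k$. The
rooted tree $T_1$ splits $X_0$ by the coordinates $1,\dots,k$ in turn, and $T_2$
splits it by $k,\dots,1$. Each threefold split is resolved into two twofold
splits. The \emph{level} of a cluster is the coordinate that separates it from
its sibling.
\end{definition}

In this section $a,a',m,m'$, and quantities with subscript $0$, refer to the
uniform measure on $X_0$. For a function $f$ of pairs of clusters, put
$\|f\|^2=n_0^{-1}\sum W_0^+f^2$. Let $\|f\|_{ij}^2$ be the part of this sum in
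which $A$ has level $i$ and $A'$ has level $j$.

At these levels, $A,B,V$ depend only on the coordinates up to $i$ and have
measure $\asymp1/P_i$. The sets $A',B',V'$ depend only on the coordinates from
$j$ onward and have measure $\asymp P_j/n_0$. Each leaf lies in $O(1)$ of these
sets, and we obtain three estimates.
\begin{enumerate}
\item[(a)] If $i<j$, then $d_0=0$ and $W_0^+\lesssim n_0aa'$.
\item[(b)] If $i\ge j$, then $\lambda_0(V,V')\lesssim2^{j-i}$ and
$|V\cap V'|\le3$, with $|V\cap V'|\le1$ when $i>j$. Consequently, whenever
$A\cap A'\ne\varnothing$,
\[
 W_0^+\lesssim\omega_{ij}:=2^{j-i}+2^{-i}+2^{j-k}.
\]
\item[(c)] Summing over one level, $\sum_{A'}W_0^+\lesssim n_0a$ and
$\sum_AW_0^+\lesssim n_0a'$.
\end{enumerate}

\begin{lemma}\label{lem:base}
We have $\|d_0\|^2\le5k+O(1+k_3)$.
\end{lemma}

\begin{proof}
Only the levels $i\ge j$ contribute. There $d_0^2\lesssim N_0+4^{j-i}$, so (b)
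and (c) give $\|d_0\|_{ij}^2\lesssim\omega_{ij}$. The terms $2^{-i}+2^{j-k}$ sum
to $O(1)$ over $j\le i$. Hence the pairs of levels with a $3$ among
$q_j,\dots,q_i$ contribute $O(1+k_3)$.

At any other pair of levels, $\lambda_0=\lambda:=2^{j-i-1}$ is constant. Of the
$n_0/\lambda$ pairs $(A,A')$, exactly $n_0$ meet in one leaf and the rest are
disjoint. Also $|d_0(A,A')|=\lambda$ whenever $B$ meets $B'$. Therefore
$\sum w_0d_0^2=n_0[6\lambda(1-\lambda)+3\lambda^2]$, and
\[
 \|d_0\|_{ij}^2=6\lambda-3\lambda^2+O(2^{-i}+2^{j-k}).
\]
The sum of $6\lambda-3\lambda^2$ over $\lambda=\frac12,\frac14,\dots$ is $5$.
\end{proof}

\begin{lemma}[deleting leaves]\label{lem:delete}
Suppose $q_i=2$ for all $i>c$, and let $0<\varepsilon\le\frac14$. Let
$(s_h,t_h)$, $1\le h\le D$, be distinct pairs with $0\le s_h\le c<t_h\le k$. Put
$r_h=P_{s_h}2^{k-t_h}$, and assume
\[
 \sum_h2^{c-t_h}\le1,\qquad\sum_hr_h\le\varepsilon n_0.
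\]
Then there is a set $X\subseteq X_0$ of size $n=n_0-\sum_hr_h$ whose discrepancy
$d(A,A')=|A\cap A'\cap X|-|A\cap X|\,|A'\cap X|/n$ satisfies
$\|d-d_0\|^2\lesssim D+\varepsilon k$.
\end{lemma}

\begin{proof}
By Kraft's inequality, there are binary words of lengths $t_h-c$, none a prefix
of another. Let $S_h$ be the set of leaves whose coordinates $s_h+1,\dots,c$
equal $1$ and whose coordinates $c+1,\dots,t_h$ spell the $h$th word. These sets
are disjoint and $|S_h|=r_h$. Delete them to obtain $X$. Write
$\nu_h(A)=|A\cap S_h|$ and $\nu=\sum_h\nu_h$.

For levels $i\ge j$, put $\delta_A=\nu(A)/|A|$. Then
\[
 (d-d_0)^2\lesssim\nu(A\cap A')+4^{j-i}(\delta_A+\delta_{A'}+\varepsilon).
\]
Since $\sum_Aa\delta_A\lesssim\varepsilon$ on each level, and likewise in $T_2$,
estimates (b) and (c) give $\|d-d_0\|_{ij}^2\lesssim\varepsilon\omega_{ij}$.
These levels contribute $O(\varepsilon k)$.

For levels $i<j$, put $\tilde\nu_h(A)=\nu_h(A)-r_ha$ and
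$\tilde\nu=\sum_h\tilde\nu_h$, and similarly for $A'$. Because $S_h$ is a product
set, $\nu_h(A\cap A')=\nu_h(A)\nu_h(A')/r_h$. It follows that
\begin{equation}\label{eq:perturb}
 d(A,A')=-\sum_h\frac{\tilde\nu_h(A)\tilde\nu_h(A')}{r_h}
 -\frac{\tilde\nu(A)\tilde\nu(A')}n.
\end{equation}
Let $\zeta(v)=2^{-v/2}$ for $v\ge0$ and $\zeta(v)=0$ for $v<0$. If $i\le s_h$,
then $\tilde\nu_h(A)=0$; otherwise $\nu_h(A)$ and $r_ha$ are at most $2^{k-t_h}$.
If $j>t_h$, then $\tilde\nu_h(A')=0$; otherwise $\nu_h(A')$ and $r_ha'$ are at
most $P_{s_h}$. On each level $\nu_h$ has total $O(r_h)$. Summing over the levels
$i$ and $j$ respectively, we get
\[
 \Bigl(\sum_Aa\,\tilde\nu_h(A)^2\Bigr)^{1/2}\lesssim2^{k-t_h}\zeta(i-s_h),\qquad
 \Bigl(\sum_{A'}a'\tilde\nu_h(A')^2\Bigr)^{1/2}\lesssim P_{s_h}\zeta(t_h-j).
\]
By (a), \eqref{eq:perturb}, and $n\asymp P_c2^{k-c}$,
\[
 \|d\|_{ij}\lesssim\sum_h\zeta(i-s_h)\zeta(t_h-j)
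 +\Bigl(\sum_h2^{c-t_h}\zeta(i-s_h)\Bigr)
 \Bigl(\sum_h\frac{P_{s_h}}{P_c}\zeta(t_h-j)\Bigr).
\]
The pairs $(s_h,t_h)$ are distinct, so Young's convolution inequality bounds the
norm of the first sum in $\ell^2(\mathbb Z^2)$ by $O(\sqrt D)$. The first factor
of the product has norm $O(1)$ in $\ell^2(\mathbb Z)$. For each $t$ we have
$\sum_{h:t_h=t}P_{s_h}\le2P_c$, so the second factor has norm $O(\sqrt D)$. Thus
$\sum_{i<j}\|d\|_{ij}^2\lesssim D$.
\end{proof}

A binary expansion of $n_0-n$ could need order $\log n$ terms, which would change
the constant. A few ternary coordinates shorten the expansion.

\begin{lemma}[double-base expansion]\label{lem:digits}
Fix $0<\varepsilon\le\frac14$. For every sufficiently large $n$, the data of
Lemma~\ref{lem:delete} can be chosen so that $|X|=n$, $k_3\le\varepsilon k$, and
\[
 D\le\frac{\log n}{\log(1/\varepsilon)}+O_\varepsilon(\log\log n).
\]
\end{lemma}

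\begin{proof}
Since $\log_23$ is irrational, there is an integer $v_0$ with the following
property. For every $y>0$, any $v_0$ consecutive integers include a $v$ such that
$2^u3^v\in((1-\varepsilon)y,y]$ for some $u\in\mathbb Z$.

Let $T=\lceil1/\varepsilon\rceil$, and set $q_i=3$ exactly when $i\le c$ and $T$
divides $i$. By the property just stated, we can choose
$c=\frac13\log_2n+O_\varepsilon(1)$ and $k$ so that
$n<n_0\le n/(1-\varepsilon)$. For large $n$ we then have $k-c\ge0.4\log_2n$. Put
$G=3^{(v_0+1)T}$ and $\ell=\lceil\log_2k\rceil+2$.

Starting from $R=n_0-n$, repeatedly subtract a number $P_s2^{k-t}\in(R/2,R]$ from
$R$ until nothing remains, choosing it as follows.
\begin{enumerate}
\item[(i)] If $R>n_02^{-\ell}/G$, take $s=c$. Since $R\le n_0/4$, we have
$t\ge c+2$.
\item[(ii)] If $G\le R\le n_02^{-\ell}/G$, the endpoints of the interval
$[R2^{c+\ell-k},R]\cap[1,P_c]$ have ratio at least $G$. The numbers $P_s$ in it
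therefore have at least $v_0$ consecutive exponents of $3$. Choose one with
$P_s2^{k-t}\in((1-\varepsilon)R,R]$. Then $c+\ell\le t\le k$.
\item[(iii)] If $R<G$, take $s=0$. Again $t\ge c+\ell$.
\end{enumerate}
The numbers subtracted strictly decrease, so the pairs $(s,t)$ are distinct, and
$D\le\log_2n_0\le2k$. The steps of type (i) have distinct values of $t$ and
contribute at most $\frac12$ to $\sum2^{c-t_h}$. The others contribute at most
$2k\,2^{-\ell}\le\frac12$. Finally, there are $O_\varepsilon(\ell)$ steps of types
(i) and (iii), and each step of type (ii) multiplies $R$ by less than
$\varepsilon$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:GH} and \eqref{eq:tau}, $\qd=n^4/36-\tau/24+O(n^2)$, and also
$\frac23\binom n4+\binom n3=n^4/36+O(n^2)$. Proposition~\ref{prop:upper} therefore
gives the upper bound. For $n=2^k$, the matching lower bound is \eqref{eq:CEK};
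it also follows from \eqref{eq:W3} and Lemma~\ref{lem:base}.

For general $n$, fix $\varepsilon$ and take $X$ from Lemmas~\ref{lem:delete}
and~\ref{lem:digits}. Restrict the product trees to $X$, regarding the deleted
leaves as having measure zero. Since $n\ge(1-\varepsilon)n_0$, we have
$W^+\le(1-\varepsilon)^{-2}W_0^+$. Inequality \eqref{eq:W3} gives
\[
 \tau\le4(1-\varepsilon)^{-3}n^2\bigl(\|d_0\|+\|d-d_0\|\bigr)^2+O(n^2).
\]
As $k\le\log_2n_0$, Lemmas~\ref{lem:base}--\ref{lem:digits} show that these pairs
of trees satisfy
\[
 \limsup_{n\to\infty}\frac\tau{n^2\log_2n}
 \le4(1-\varepsilon)^{-3}
 \Bigl(\sqrt{5+O(\varepsilon)}+O\bigl(1/\sqrt{\log(1/\varepsilon)}\bigr)\Bigr)^2.
\]
The right side tends to $20$ as $\varepsilon\to0$, which completes the proof.
\end{proof}

\section{Discussion}

Caterpillars are central to the proof in \cite{Pachter}, but they are not
extremal at the precision considered here. If either tree is a caterpillar, the
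sum in Lemma~\ref{lem:shape} has order $n^2$. Lemma~\ref{lem:reserve} then gives
$\tau\gtrsim n^3$ for large $n$, so the distance falls short of $M_n$ by at least
a constant times $n^3$.

Theorem~\ref{thm:main} does not give the exact value of $M_n$.
Proposition~\ref{prop:cell} is an equality at every table of the prefix and
suffix trees, which suggests that \eqref{eq:CEK} equals $M_{2^k}$. We have not
proved this, because the argument loses $O(n^2)$ near the roots, where $W$
differs from $w$. For general $n$ we also do not know the true size of the error
$o(n^2\log n)$. In our construction it depends on the length of a double-base
expansion, so it may depend on the arithmetic of $n$.

\begingroup
\small
\setlength{\bibsep}{2pt}
\endgroup

\end{document}
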